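\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\field}[1]{\par\medskip\noindent{\em #1}\ }
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\begin{frontmatter}

\title{An algorithm without domain doubling for solving the time-dependent dipolar Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an algorithm for the dipolar term of the Gross-Pitaevskii (GP) equation that has the free-space accuracy of zero-padded Fourier methods and, asymptotically, the cost of the unpadded periodic evaluation. The dipoles point along $z$, and we treat the three-dimensional equation together with its one- and two-dimensional reductions. The leading spectrally accurate methods double the grid in each direction. In three dimensions this multiplies the cost by $8$, or by $14/3$ with pruned transforms. We reduce the factor to $1+o(1)$ by using one pair of sine transforms, a thin margin and a boundary correction. In three dimensions, a margin of $m$ cells and $51$ extra operations per grid point, plus work on the faces of the box, give a boundary error of at most $25e^{-\pi m/2}$ times a norm of the density, for every aspect ratio. The discrete operator is symmetric and obeys the same spectral bounds as the exact one. The results are proved error bounds and operation counts; no timings are reported.
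\end{abstract}

\end{frontmatter}

\noindent{\bf New version method summary}

\field{Method title:} Sine transform with a delayed boundary correction.

\field{Programming language:} None. The algorithm is specified below and has not been implemented.

\field{Journal reference of previous version:} The starting point is the package of Young-S., Muruganandam, Bala\v{z} and Adhikari, Comput. Phys. Commun. 286 (2023) 108669 \cite{source}.

\field{Does the new version supersede the previous version?:} It replaces the evaluation of the dipolar potential. The time propagation is retained.

\field{Nature of problem:}
A condensate of $N_{\rm at}$ atoms with scattering length $a_s$ and dipolar length $a_{dd}>0$ obeys
\begin{equation}
i\partial_t\psi=\left[-\tfrac12\nabla^2+V+g\rho+g_d\,U\rho\right]\psi,\qquad \rho=|\psi|^2 .
\end{equation}
In three dimensions (3D), $g=4\pi N_{\rm at}(a_s-a_{dd})$, $g_d=12\pi N_{\rm at}a_{dd}$, and $U$ is the Fourier multiplier $\xi_z^2/|\xi|^2$ on $\mathbb R^3$. In the 1D models (along $x$ or $z$) and the 2D models (in the $x$-$y$ or $x$-$z$ plane), each remaining direction $a$ is \emph{frozen} in a Gaussian of width $\ell_a$ \cite{kumar}. The multiplier is then averaged over $\xi_a$ with a probability weight proportional to $\exp(-\ell_a^2\xi_a^2/2)$, and $g,g_d$ are divided by $\sqrt{2\pi}\,\ell_a$. The other $d$ directions are called \emph{active}. At every time step, $U\rho$ must be computed from the values of $\rho$ on a uniform grid.

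\field{Solution method:}
We write $U$ as an integral of products of 1D heat propagators. Each free propagator is replaced by the Dirichlet one during a short initial and a short final interval. In the sine basis the result differs from a diagonal matrix by boundary terms that are cheap to apply. The potential is then used in the split-step Crank-Nicolson scheme.

\field{Reason for new version:}
The Fortran and C programs for the dipolar GP equation \cite{kumar} were parallelized in Refs.~\cite{loncar,source} and extended to rotating condensates in Ref.~\cite{mujo}. They evaluate $U\rho$ by a fast Fourier transform (FFT) on the computational grid, which makes the interaction periodic. Cutting off the kernel \cite{ronen} helps when the box is much larger than the cloud, but no periodic kernel works for all densities in the box. With period $L$ along $z$, the axial separations $2L/3$ and $-L/3$ are identified, whereas the true potentials of a small spherical cloud at these separations differ by a factor of $8$. A sine transform with zero boundary values \cite{bcw} also leaves an error that does not vanish with the mesh size.

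Spectral accuracy in free space has been achieved with the nonuniform FFT \cite{jgb}, Gaussian sums \cite{emz}, truncated kernels \cite{vgf,gjz,ltzz} and far-field smooth approximation \cite{fsa}. As noted in Ref.~\cite{fsa}, after precomputation all of these reduce to an FFT pair on a grid doubled in each direction. The accelerated moment-matching solvers of 2026 \cite{mm} do the same. Doubling multiplies the leading cost by $2^d$. Pruned, split or implicitly padded transforms \cite{siron,murasko} lower this factor to $2$, $3$ and $14/3$ for $d=1,2,3$. The screening-charge method of James \cite{james} avoids doubling the volume, but that method and the related solvers of Refs.~\cite{moon,anderson} have a fixed algebraic order. Hierarchical methods \cite{dmk} have linear cost at fixed precision, with work per point that grows with the number of digits.

Here we obtain spectral accuracy with the factor $1+o(1)$, in all five geometries and uniformly in the anisotropy. Several ingredients are known. Correcting a Dirichlet solution by surface charges is James's idea. Splitting a heat-kernel integral goes back to Ewald \cite{ewald}. Smooth image corrections have been computed on coarse grids \cite{dabo}, and upsampling has been restricted to selected modes in partly periodic Ewald sums \cite{sbt}. Equation~(\ref{cauchy}) below is an instance of the familiar passage from Toeplitz to Cauchy-like matrices \cite{gko}. Our contribution is the operator defined by Eqs.~(\ref{H}) and (\ref{Uh}), its error bound, and its exact fast factorization.

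\field{Summary of revisions:}

\topic{1. The discrete operator.}
Let the wave function be stored on a closed box $\Omega_0$ with $\tilde n_a$ cells of width $h_a$ in each active direction $a$. For the potential only, add $m_a$ cells on both sides. This gives a box $\Omega=\prod_a[0,L_a]$ with $n_a=\tilde n_a+2m_a$ cells and $L_a=n_ah_a$. Choose integers $1\le q_a\le n_a$, which set the number of corrected modes, and put
\begin{equation}
N=\prod_a n_a,\qquad \theta=\max_a\frac{q_a}{n_a},\qquad P_a=\frac{\pi m_aq_a}{2n_a},\qquad P_*=\min_aP_a .
\end{equation}
We assume $P_*\ge1$. Let $R$ denote sampling at the nodes in $\Omega_0$, and give grid vectors the norm $\|v\|_h=(N^{-1}\sum_j|v_j|^2)^{1/2}$.

In an active direction, let $G_a(s)$ be convolution on $\mathbb R$ with $\kappa_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}$. In a frozen direction, let $G_a(s)=(1+2s/\ell_a^2)^{-1/2}$, the Gaussian average of $e^{-s\xi_a^2}$. Since $\xi_z^2/|\xi|^2=\int_0^\infty\xi_z^2e^{-s|\xi|^2}ds$, in every geometry
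\begin{equation}\label{U}
U=-\int_0^\infty G_x(s)\otimes G_y(s)\otimes G_z'(s)\,ds .
\end{equation}

Fix an active direction and drop its label. We use the inner product $\langle f_1,f_2\rangle=L^{-1}\int_{\mathbb R}f_1f_2$ and its norm $\|\cdot\|$. For $k\ge1$, let $e_k(x)=\sqrt2\sin(\pi kx/L)$ on $[0,L]$, extended by zero, and let $\lambda_k=(\pi k/L)^2$. The Dirichlet heat propagator is $D(s)=\sum_ke^{-s\lambda_k}e_k\langle e_k,\cdot\rangle$. Let $\Pi$ project on the modes $k<q$, and set
\begin{equation}\label{tau}
\eta=mh,\qquad \tau=\frac{\eta L}{2\pi q},\qquad\text{so that}\qquad \frac{\eta^2}{4\tau}=\tau\lambda_q=P .
\end{equation}
Thus a heat time $\tau$ is too short to cross the margin, but long enough to damp the modes $k\ge q$. With $F=\Pi D(\tau)$, define
\begin{equation}\label{H}
H(s)=\begin{cases}D(s),&0\le s\le2\tau,\\[2pt] F\,G(s-2\tau)\,F+(1-\Pi)D(s),&s\ge2\tau .\end{cases}
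\end{equation}
The two expressions agree at $s=2\tau$. In a frozen direction put $H_a=G_a$. We replace Eq.~(\ref{U}) by
\begin{equation}\label{Uh}
\mathcal U=-\int_0^\infty H_x(s)\otimes H_y(s)\otimes H_z'(s)\,ds .
\end{equation}
Let $\mathcal K$ be the set of multi-indices with $1\le k_a<n_a$, and write $e_{\bf k}=\otimes_ae_{k_a}$. The span of the $e_{\bf k}$ with ${\bf k}\in\mathcal K$ is invariant under $\mathcal U$. The discrete operator $U_h$ extends a grid vector by zero to $\Omega$, takes its sine transform, applies $\mathcal U$, transforms back, and restricts to $\Omega_0$.

\topic{2. Results.}

\begin{theorem}[Accuracy]\label{acc}
The matrix $U_h$ is real and symmetric, and $0\le U_h\le1$. Let $\rho=\rho_0+\rho_1$, where both terms have integrable Fourier transforms and $\rho_0$ vanishes outside $\Omega_0$. Let $\hat\rho_{\bf k}$ be the coefficients of $\rho_0$ in the basis $e_{\bf k}$, and let $\mathcal F\rho_1(\xi)=\int\rho_1(x)e^{-i\xi\cdot x}dx$. Then
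\begin{equation}\label{bound}
\|U_hR\rho-RU\rho\|_h\le 25\,e^{-P_*}\sum_{\bf k}|\hat\rho_{\bf k}|+2\sum_{{\bf k}\notin\mathcal K}|\hat\rho_{\bf k}|+\frac{2}{(2\pi)^d}\int_{\mathbb R^d}|\mathcal F\rho_1|\,d\xi .
\end{equation}
\end{theorem}

The second term measures how well the grid resolves the density, and the third how well the box contains it. The first term is the boundary error. For $q_a=n_a$ and $m_a=m$, its prefactor is $25e^{-\pi m/2}$. The constants do not depend on the mesh sizes, the box lengths or the frozen widths. A maximum-norm bound follows on multiplying by $\sqrt N$, which in the first term is offset by adding $\frac12\ln N$ to $P_*$.

An operation below is one real addition or multiplication. As in Refs.~\cite{vgf,fsa,mm}, tables that do not depend on the density are computed once in advance.

\begin{theorem}[Cost]\label{cost}
The product $U_hv$ can be computed exactly by two $d$-dimensional sine transforms on $\Omega$ and the following additional work.
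\begin{itemize}
\item[(a)] In every geometry, $N+O(\theta N\log N)$ operations suffice.
\item[(b)] In 3D, $(2+13\theta+12\theta^2+24\theta^3)N\le51N$ operations suffice, together with $O(N\log N/\min_an_a)$ operations on the faces.
\item[(c)] In 3D with $n_a=n$ and $q_a=q$ both even, $(2+13\theta+48\theta^2+24\theta^3)N+O(n^2)$ operations suffice in total, with no further transforms.
\end{itemize}
\end{theorem}

For comparisons we charge $(c_0+o(1))\,n\log n$ operations for a real FFT of length $n$. A sine transform on $n$ cells has the same leading cost \cite{clw}.

\begin{corollary}[Free space at the periodic cost]\label{main}
Let $\tilde n=\min_a\tilde n_a\to\infty$, and let $0<\varepsilon\le1$ satisfy $\ln(1/\varepsilon)=o(\tilde n)$. In every geometry, $m_a$ and $q_a$ can be chosen so that $U_h$ costs $1+o(1)$ times one unpadded FFT pair on $\Omega_0$, and
\[
\|U_hR\rho-RU\rho\|_h=O(\varepsilon+\tilde n^{-r})
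\]
for every $r>0$ and every $\rho\in C^\infty(\mathbb R^d)$ supported in $\Omega_0$. The constant depends on $r$ and $\rho$, and is unchanged if $\Omega_0$ and $\rho$ are stretched along the axes.
\end{corollary}

A real-time step of the split-step scheme has the form
\begin{equation}\label{step}
u^{j+1}=W\exp\!\left[-i\Delta t\,(V+g|u^j|^2+g_d\Phi^j)\right]u^j ,
\end{equation}
where $W$ is the unitary product of the Crank-Nicolson factors and $\Phi^j$ is a real approximation of $U|u^j|^2$, for example one obtained by doubling.

\begin{corollary}[Dynamics]\label{dyn}
Suppose that $\max|u^j|\le M$ and $\|U_h|u^j|^2-\Phi^j\|_h\le\varepsilon$ for $j\Delta t\le T$. Let $v^0=u^0$, and let $v^j$ follow Eq.~(\ref{step}) with the potential $U_h|v^j|^2$. Then $\|v^j\|_h$ is conserved, and
\[
\|v^j-u^j\|_h\le g_dMT\varepsilon\,\exp\!\left[3(|g|+g_d)M^2T\right]\qquad(j\Delta t\le T),
\]
provided that the right side is at most $MN^{-1/2}$.
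\end{corollary}

\topic{3. Proof of the error bound.}
We first record a way to integrate over $s$ without losing a logarithm.

\begin{lemma}\label{cs}
Let $X(s)$, $s>0$, be a locally absolutely continuous family of self-adjoint operators with $0\le X\le1$ and $X'\le0$. Let $w(s)$ be a measurable function with values in the unit ball of a Hilbert space. Then $\|\int_0^\infty w(s)\otimes X'(s)f\,ds\|\le\|f\|$.
\end{lemma}

\begin{proof}
For any vector $v$ in the tensor product, the Cauchy-Schwarz inequality for the nonnegative operator $-1\otimes X'$ gives
\[
|\langle v,w\otimes X'f\rangle|\le\langle v,-(1\otimes X')v\rangle^{1/2}\langle f,-X'f\rangle^{1/2}.
\]
Integrate, apply the Cauchy-Schwarz inequality in $s$, and use $-\int X'\,ds\le1$.
\end{proof}

The families $G$, $D$ and $H$ satisfy these hypotheses. The main estimate concerns a single active direction, in which $R$ samples the interval $I=[\eta,L-\eta]$.

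\begin{lemma}\label{oned}
Let $f\in L^2(\mathbb R)$ vanish outside $I$, and let $w$ be as in Lemma~\ref{cs}. Then
\begin{equation}\label{one}
\Big\|\int_0^\infty w(s)\otimes R\,[H'(s)-G'(s)]f\,ds\Big\|\le5.5\,e^{-P}\|f\| .
\end{equation}
Moreover, $\|R[H(s)-G(s)]f\|_h\le5.5\,e^{-P}\|f\|$ for all $s>0$.
\end{lemma}

\begin{proof}
The common factor $L^{-1}$ in the two norms cancels, so operator norms may be computed with the measures $dy$ and $h\sum_j$.

\emph{Sampling.} Since $\tau\pi^2/h^2\ge\tau\lambda_q=P\ge1$, Poisson summation gives
\begin{equation}\label{poisson}
h\sum_{j\in\mathbb Z}\kappa_s(jh-y)\le1+2\sum_{l\ge1}e^{-4Pl^2}<1.04\qquad(s\ge\tau).
\end{equation}
Schur's test then gives $\|RG(\tau)\|\le1.02$.

\emph{The walls.} The kernel of $G(\tau)-D(\tau)$ is the transition density of the Brownian paths that touch $0$ or $L$. By the reflection principle, for $x\in I$ and $y\in\mathbb R$ it lies between $0$ and
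\[
\kappa_\tau(x+|y|)+\kappa_\tau(L-x+|L-y|).
\]
Put $\omega=\eta/2\tau=\pi q/L\le\pi/h$. The first summand is at most the rank-one kernel $\kappa_\tau(\eta)e^{-\omega(x-\eta)}e^{-\omega|y|}$, and the second is its mirror image. We have
\[
\frac{\kappa_\tau(\eta)}{\omega}=\frac{e^{-P}}{2\sqrt{\pi P}},\qquad
\int_{\mathbb R}e^{-2\omega|y|}dy=\frac1\omega,\qquad
h\sum_{j\ge0}e^{-2\omega jh}\le h+\frac1{2\omega}\le\frac{\pi+1/2}{\omega}.
\]
Hence $\|R[G(\tau)-D(\tau)]\|\le\sqrt{1+1/(2\pi)}\,e^{-P}\le1.08\,e^{-P}$. Replacing the last sum by the integral $1/(2\omega)$ and using the symmetry of the kernel, we also get $\|[G(\tau)-D(\tau)]f\|\le0.4\,e^{-P}\|f\|$.

\emph{The high modes.} Let $E=(1-\Pi)D(\tau)$, so that $\|E\|=e^{-P}$ and $F=D(\tau)-E$. On the full grid, the samples of $e_1,\dots,e_{n-1}$ are orthonormal. The samples of any other $e_k$ either vanish or equal those of $\pm e_{k'}$, where $k\equiv\pm k'\pmod{2n}$ and $1\le k'<n$. Among $2n$ consecutive integers, at most two belong to a given $k'$. Therefore
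\[
\|RE\|^2\le2\sum_{l\ge0}e^{-2\tau\lambda_{q+2nl}}\le2\sum_{l\ge0}e^{-2P(1+2l)^2}\le(1.42\,e^{-P})^2 .
\]
Combining this with the estimates for the walls gives
\begin{equation}\label{FG}
\|R[F-G(\tau)]\|\le2.5\,e^{-P},\qquad \|[F-G(\tau)]f\|\le1.4\,e^{-P}\|f\| .
\end{equation}

\emph{The range $s>2\tau$.} With $\sigma=s-2\tau$,
\[
H'(s)-G'(s)=[F-G(\tau)]\,G'(\sigma)\,F+G(\tau)\,G'(\sigma)\,[F-G(\tau)]+E\,D'(\sigma)\,E .
\]
Apply Lemma~\ref{cs} to the middle factor of each term. By Eq.~(\ref{FG}), this range contributes at most
\[
(2.5+1.02\times1.4+1.42\,e^{-P})\,e^{-P}\|f\|\le4.46\,e^{-P}\|f\| .
\]

\emph{The range $s<2\tau$.} Here $H=D$. For $x,y\in I$, the kernel of $D(s)-G(s)$ is $\sum_{y'}\pm\kappa_s(x-y')$, summed over the images $y'=\pm y+2lL$ other than $y$. Each image satisfies $(x-y')^2\ge4\eta^2=16P\tau\ge2s$. Hence $\kappa_s(x-y')$ increases with $s$ from the value $0$. The contribution at a node $x$ therefore has norm at most $\int_IJ(x,y)|f(y)|\,dy$, where $J(x,y)=\sum_{y'}\kappa_{2\tau}(x-y')$. The images of $I$ are disjoint, and the images of the nodes are distinct points of $h\mathbb Z$. Thus, using Eq.~(\ref{poisson}),
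\[
\int_IJ(x,y)\,dy\le\erfc\sqrt{2P}\le e^{-2P},\qquad h\sum_{x\in I\cap h\mathbb Z}J(x,y)\le1.04 .
\]
By Schur's test this range contributes at most $1.02\,e^{-P}\|f\|$. Adding the two ranges proves Eq.~(\ref{one}).

The image formula also shows that $R[H(s)-G(s)]f\to0$ as $s\to0$. Taking $w$ to be the indicator of $(0,s)$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acc}]
The operators $H_a$ and $-H_a'$ are real, symmetric and nonnegative, so $\mathcal U\ge0$. The same holds if the derivative in Eq.~(\ref{Uh}) is placed on $H_x$ or $H_y$. On $L^2(\Omega)$ these three operators add up to $-\int_0^\infty(H_x\otimes H_y\otimes H_z)'ds=1$. Hence $0\le\mathcal U\le1$. The normalized sine transform is orthogonal, so $U_h$ is a compression of $\mathcal U$ and $0\le U_h\le1$.

The symbol of $U$ also lies in $[0,1]$. Thus $\|U_hR\rho_1\|_h$ and $\|RU\rho_1\|_h$ are each at most $(2\pi)^{-d}\int|\mathcal F\rho_1|$. This gives the last term of Eq.~(\ref{bound}).

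For $\rho_0$ we may assume that $Z=\sum_{\bf k}|\hat\rho_{\bf k}|$ is finite. Restrict the integrals (\ref{U}) and (\ref{Uh}) to a compact subinterval of $(0,\infty)$, so that they can be applied to the sine series term by term. The bounds below do not depend on this subinterval. They pass to the limit because $U_h$ is a finite matrix and $\mathcal F\rho_0$ is integrable. Let $\rho_n$ be the sine interpolant of $\rho_0$. Then
\begin{equation}\label{split}
U_hR\rho_0-RU\rho_0=R\,\mathcal U(\rho_n-\rho_0)+R(\mathcal U-U)\rho_0 .
\end{equation}

Each 1D mode $e_k$ lies in an $H$-invariant subspace on which $R$ is a contraction. This subspace is the span of $e_1,\dots,e_{n-1}$ if $k<n$, and the span of $e_k$ otherwise. Taking tensor products gives $\|R\,\mathcal Ue_{\bf k}\|_h\le1$ for all ${\bf k}$. Interpolation replaces each mode outside $\mathcal K$ by zero or, up to sign, by a mode in $\mathcal K$. The first term of Eq.~(\ref{split}) therefore has norm at most $2\sum_{{\bf k}\notin\mathcal K}|\hat\rho_{\bf k}|$.

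For the second term, write the difference of the integrands as
\[
(H_x-G_x)\otimes H_y\otimes H_z'+G_x\otimes(H_y-G_y)\otimes H_z'+G_x\otimes G_y\otimes(H_z'-G_z').
\]
For the first summand, expand $\rho_0=\sum f_{k_yk_z}(x)e_{k_y}(y)e_{k_z}(z)$. Each $f=f_{k_yk_z}$ vanishes outside $I_x$, and $\sum\|f_{k_yk_z}\|\le Z$. By Lemma~\ref{oned}, the vector $R(H_x-G_x)f\otimes RH_ye_{k_y}$ has norm at most $5.5e^{-P_*}\|f\|$ for every $s$. Now apply Lemma~\ref{cs} to $H_z$ on the invariant subspace containing $e_{k_z}$. After summation, the contribution is at most $5.5e^{-P_*}Z$.

For the second summand, expand in $x$ and $z$ instead. Since $\|RG_xe_k\|_h\le\sup|e_k|=\sqrt2$, the same argument gives $5.5\sqrt2\,e^{-P_*}Z$. For the third, expand in $x$ and $y$ and use Eq.~(\ref{one}) with $w=\frac12RG_xe_{k_x}\otimes RG_ye_{k_y}$. This gives $11e^{-P_*}Z$.

A frozen direction needs no expansion or sampling. Its difference $H_a-G_a$ vanishes, and its scalar factor satisfies the hypotheses of Lemma~\ref{cs}. The same bounds therefore hold in 1D and 2D. Finally, $5.5(3+\sqrt2)<25$.
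\end{proof}

\topic{4. The fast algorithm.}
Reflection about $L/2$ shows that $H$ does not couple odd and even $k$. We therefore fix a parity in each active direction, and treat the $2^d$ parity classes separately. From now on $H$ is the matrix $\langle e_j,He_k\rangle$ with $j,k<n$ of the chosen parity. Let $\mu$ be its diagonal and $\Lambda=\diag(\lambda_k)$.

Put $\varsigma=(-1)^{k+1}$ and $\nu=\delta_0+\varsigma\delta_L$. The jumps of $de_k/dx$ at the walls give, in the sense of distributions,
\begin{equation}\label{jump}
\frac{d^2e_k}{dx^2}=-\lambda_ke_k+\sqrt{2\lambda_k}\,\nu .
\end{equation}
For $k<q$ and $\sigma=s-2\tau>0$, define
\[
\beta_k=\sqrt{2\lambda_k}\,e^{-\tau\lambda_k},\qquad
\alpha_k(s)=e^{-\tau\lambda_k}\langle\nu,G(\sigma)e_k\rangle,\qquad
\gamma(s)=\langle\nu,G(\sigma)\nu\rangle=\frac2L\left[\kappa_\sigma(0)+\varsigma\kappa_\sigma(L)\right].
\]
Set $\alpha_k=\beta_k=0$ for $k\ge q$, and $\alpha=\gamma=0$ for $s\le2\tau$. Let $C_{jk}=\beta_j/(\lambda_j-\lambda_k)$ for distinct $j,k<q$, and $C_{jk}=0$ otherwise. The matrix $C$ does not depend on $s$.

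\begin{lemma}\label{struct}
For $s\ne2\tau$,
\begin{align}
H'&=-\Lambda H+\beta\alpha^T=-H\Lambda+\alpha\beta^T,\qquad \alpha'=-\Lambda\alpha+\gamma\beta,\label{ode}\\
H&=\diag(\mu)+C\diag(\alpha)+\diag(\alpha)\,C^T.\label{cauchy}
\end{align}
Both $H$ and $\alpha$ are locally absolutely continuous on $[0,\infty)$. The matrices $C$ and $C^T$ can be applied in $O(q\log 2q)$ operations.
\end{lemma}

\begin{proof}
For $s>2\tau$ and $j,k<q$ we have $H_{jk}=e^{-\tau(\lambda_j+\lambda_k)}\langle e_j,G(\sigma)e_k\rangle$. Differentiate this expression and $\alpha_k$, and use the heat equation with Eq.~(\ref{jump}). This gives the first formula for $H'$ and the formula for $\alpha'$. In the remaining cases $H_{jk}=\delta_{jk}e^{-s\lambda_k}$ and the boundary terms vanish. The second formula for $H'$ is the transpose of the first. The function $\alpha$ is continuous at $2\tau$ because $e_k$ is continuous and vanishes at the walls. The singularity $\sigma^{-1/2}$ of $\gamma$ is integrable, which gives absolute continuity.

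Subtracting the two formulas for $H'$ gives $(\lambda_j-\lambda_k)H_{jk}=\beta_j\alpha_k-\alpha_j\beta_k$, which is Eq.~(\ref{cauchy}). Finally, for $j\ne k$,
\[
\frac1{j^2-k^2}=\frac1{2j}\left(\frac1{j-k}+\frac1{j+k}\right).
\]
Up to diagonal factors and a diagonal term, $C$ is thus a Toeplitz matrix plus a Hankel matrix. Both can be applied by FFT.
\end{proof}

All entries of $H$, $\alpha$ and $\gamma$ are $O(s^{-1/2})$ at infinity, as are the frozen factors. By Eq.~(\ref{ode}) the same holds for $H'$ and $\alpha'$. Every integrand below is a product of three such factors, at most one of which is unbounded. All the integrals therefore converge absolutely.

\begin{proof}[Proof of Theorem~\ref{cost}]
(a) Insert Eq.~(\ref{cauchy}), or its derivative, into each active factor of Eq.~(\ref{Uh}). The matrices $C_a$ come out of the integral. We obtain $3^d$ terms, each a tabulated diagonal matrix with some factors $C_a$ on the left and some factors $C_a^T$ on the right. The purely diagonal term costs at most $N$ operations over all parity classes. Every other term involves only the coefficients with $k_a<q_a$ for some fixed $a$. There are at most $\theta N$ of these, so the term costs $O(\theta N\log N)$.

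(b) Write $\boldsymbol\Lambda=\Lambda_x+\Lambda_y+\Lambda_z$. Let $B_a$ contract the index $k_a$ with $\beta_a$. It maps a volume array to a \emph{face array}, indexed by the other two directions. Define
\begin{align*}
K&=\int_0^\infty H_x\otimes H_y\otimes H_z\,ds, & Y_x&=\int_0^\infty\alpha_x^T\otimes H_y\otimes H_z\,ds,\\
S_{xx}&=\int_0^\infty\gamma_x\,H_y\otimes H_z\,ds, & S_{xy}&=\int_0^\infty\alpha_x^T\otimes\alpha_y\otimes H_z\,ds ,
\end{align*}
and define the other $Y_a$ and $S_{ab}$ by permuting the directions. Integrate the derivatives of $H_x\otimes H_y\otimes H_z$ and of $\alpha_x^T\otimes H_y\otimes H_z$ over $(0,\infty)$. By Eq.~(\ref{ode}), $H(0)=1$ and $\alpha(0)=0$,
\[
\boldsymbol\Lambda K=1+\sum_aB_a^TY_a,\qquad Y_a\boldsymbol\Lambda=\sum_bS_{ab}B_b .
\]
Equations~(\ref{Uh}) and (\ref{ode}) also give $\mathcal U=\Lambda_zK-B_z^TY_z$. For a coefficient array $\hat v$ we thus have the exact algorithm
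\begin{equation}\label{alg}
f_a=B_a\boldsymbol\Lambda^{-1}\hat v,\qquad
\varphi_a=\sum_bS_{ab}f_b,\qquad
\mathcal U\hat v=\Lambda_z\boldsymbol\Lambda^{-1}\Big(\hat v+\sum_aB_a^T\varphi_a\Big)-B_z^T\varphi_z .
\end{equation}

It remains to apply the $S_{ab}$. Tabulate
\[
A_{\bf k}=\int_0^\infty\alpha_{x,k_x}\alpha_{y,k_y}\alpha_{z,k_z}\,ds,\qquad
A^z_{\bf k}=\int_0^\infty\alpha_{x,k_x}\alpha_{y,k_y}\mu_{z,k_z}\,ds ,
\]
and likewise $A^x$ and $A^y$. Over all parity classes, $A$ has at most $\theta^3N$ nonzero entries and each $A^a$ has at most $\theta^2N$. By Eq.~(\ref{cauchy}),
\begin{equation}\label{off}
S_{xy}f_y=\sum_{k_x}A^z_{\bf k}\,f_y(k_x,k_z)+\sum_{k_x}A_{\bf k}\,(C_z^Tf_y)(k_x,k_z)+C_z\sum_{k_x}A_{\bf k}\,f_y(k_x,k_z),
\end{equation}
where each sum is an array indexed by $(k_y,k_z)$. The other five off-diagonal blocks have the same form.

Similarly, $S_{xx}$ is a sum of nine terms with tabulated diagonal factors of face size. These act on $f_x$, $C_y^Tf_x$, $C_z^Tf_x$ and $C_y^TC_z^Tf_x$. Call one application of $C_a$ or $C_a^T$ to a face array a \emph{sweep}. Three sweeps per face produce these inputs, which include those needed in Eq.~(\ref{off}). All contributions to $\varphi_x$ can be collected in the form $p_0+C_yp_1+C_z(p_2+C_yp_3)$, which takes three more sweeps. There are therefore $18$ sweeps per parity class.

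Summed over the parity classes, the work on volume arrays is at most as follows.
\begin{center}
\begin{tabular}{ll}
\hline
multiplication by the stored diagonals $\boldsymbol\Lambda^{-1}$ and $\Lambda_z\boldsymbol\Lambda^{-1}$ & $2N$\\
the three contractions $B_a$ & $6\theta N$\\
the sums in Eq.~(\ref{off}), for six blocks & $6(2\theta^2+4\theta^3)N$\\
forming and adding the three $B_a^T\varphi_a$ & $6\theta N$\\
subtracting $B_z^T\varphi_z$, already formed & $\theta N$\\
\hline
\end{tabular}
\end{center}
The face arrays have $O(N/\min_an_a)$ entries. By Lemma~\ref{struct}, the work on them is $O(\log N)$ per entry. This proves (b).

(c) Perform the sweeps by dense multiplication. In each of the eight classes, a sweep acts on at most $n/2$ lines and costs at most $2(q/2)^2$ per line. The $18$ sweeps cost at most $36nq^2=36\theta^2N$ in all. The other work on the faces is $O(n^2)$.
\end{proof}

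\begin{proof}[Proof of Corollary~\ref{main}]
Put $P_0=\ln(25/\varepsilon)$, $m_a=\lceil\sqrt{P_0\tilde n_a}\,\rceil$ and $q_a=\lceil2P_0n_a/(\pi m_a)\rceil$. For large $\tilde n$ we have $q_a\le n_a$, $P_*\ge P_0$, $n_a=(1+o(1))\tilde n_a$ and $\theta=o(1)$. The cost follows from Theorem~\ref{cost}(a).

The sine coefficients do not change when the axes are stretched, so to estimate them we may take $\Omega_0$ to be a unit cube. Integration by parts then shows that they decay faster than any power of $|{\bf k}|$, uniformly for $1\le L_a\le3$. Theorem~\ref{acc} with $\rho_1=0$ gives the error bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dyn}]
The potential is real and $W$ is unitary, so the norm is conserved. Let $d_j=\|v^j-u^j\|_h$. If $d_j\le MN^{-1/2}$, then $\max|v^j|\le2M$ and $\||v^j|^2-|u^j|^2\|_h\le3Md_j$. Using $|e^{ix}-e^{iy}|\le|x-y|$ and $\|U_h\|\le1$, we obtain
\[
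d_{j+1}\le\left[1+3\Delta t\,(|g|+g_d)M^2\right]d_j+\Delta t\,g_dM\varepsilon .
\]
Induction from $d_0=0$ gives the stated bound, and with it the condition $d_j\le MN^{-1/2}$ at the next step.
\end{proof}

\topic{5. Preparing the tables.}
For $k<q$ and $\sigma=s-2\tau>0$,
\[
\alpha_k=\frac{2}{L}e^{-\tau\lambda_k}\!\int_0^L\!\kappa_\sigma(u)e_k(u)\,du,\qquad
\mu_k=2e^{-2\tau\lambda_k}\!\int_0^L\!\kappa_\sigma(u)\left[\Big(1-\frac uL\Big)\cos\frac{\pi ku}{L}+\frac1{\pi k}\sin\frac{\pi ku}{L}\right]du .
\]
Both reduce to elementary functions and complex error functions. In the other cases $\alpha_k=0$ and $\mu_k=e^{-s\lambda_k}$.

Let $\chi$ be the ratio of the largest to the smallest of the lengths $h_a,L_a,\ell_a$, and take the largest as the unit. Cut the $s$ axis at the points $2\tau_a$. On a piece with left end $s_0$, each table integrand extends analytically to the sector $|\arg(s-s_0)|\le\pi/4$. By the formulas above and Eq.~(\ref{ode}), it is bounded there by $\chi^{O(1)}\min(|s-s_0|^{-1/2},|s-s_0|^{-3/2})$. An accuracy $\varepsilon'$ is therefore reached with $O(\log(\chi/\varepsilon'))$ dyadic panels in $s-s_0$, each with $O(\log(\chi/\varepsilon'))$ Gauss-Legendre nodes. The matrices multiplying the tables have norms at most $\chi^{O(1)}$, so $\varepsilon'=\varepsilon\chi^{-O(1)}$ changes $U_h$ by at most $\varepsilon$. The preparation takes $O(N\log^2(\chi/\varepsilon))$ operations and function evaluations, once per grid, and the tables occupy $O(N)$ storage.

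\topic{6. Using the algorithm.}
The transforms, contractions and sweeps are loops over independent grid lines, so they admit the loop-level parallelization used in Ref.~\cite{source}. The same $U_h$ serves for imaginary-time propagation. Since $U_h\ge0$, the discrete interaction energy is nonnegative on every grid whenever $a_s\ge a_{dd}$, as it is in the continuum.

Table~\ref{tab} evaluates Theorem~\ref{cost}(c) at finite sizes. It charges the whole margin to the present method.

\begin{table}[h]
\centering
\caption{Operations for one 3D potential, divided by $\tilde n^3$. Every real transform of length $n$ is charged $2n\log_2n$, and $O(n^2)$ terms are omitted. The periodic, doubled and pruned columns are $12\log_2\tilde n$, $96\log_2(2\tilde n)$ and $56\log_2(2\tilde n)$. In all rows $25e^{-P_*}<3.1\times10^{-10}$. These are values of formulas, not measurements.}
\label{tab}
\begin{tabular}{cccc|cccc}
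\hline
$\tilde n$ & $m$ & $n$ & $\theta$ & periodic (with image error) & doubled & doubled and pruned & present\\
\hline
96 & 16 & 128 & 1 & 79 & 728 & 425 & 405\\
224 & 16 & 256 & 1 & 94 & 846 & 493 & 273\\
448 & 32 & 512 & 1/2 & 106 & 942 & 549 & 196\\
960 & 32 & 1024 & 1/2 & 119 & 1047 & 611 & 174\\
\hline
\end{tabular}
\end{table}

At this accuracy, the gain over pruned transforms begins near $100$ points per direction and grows with the grid. Execution times will also depend on memory traffic and on the transform library. The analysis assumes exact arithmetic and, as in Ref.~\cite{source}, dipoles polarized along a grid axis.

\begin{thebibliography}{99}
\bibitem{source} L. E. Young-S., P. Muruganandam, A. Bala\v{z}, S. K. Adhikari, Comput. Phys. Commun. 286 (2023) 108669; arXiv:2301.09383.
\bibitem{kumar} R. Kishor Kumar, L. E. Young-S., D. Vudragovi\'c, A. Bala\v{z}, P. Muruganandam, S. K. Adhikari, Comput. Phys. Commun. 195 (2015) 117.
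\bibitem{loncar} V. Lon\v{c}ar, L. E. Young-S., S. \v{S}krbi\'c, P. Muruganandam, S. K. Adhikari, A. Bala\v{z}, Comput. Phys. Commun. 209 (2016) 190.
\bibitem{mujo} D. Mujo, D. Vudragovi\'c, P. Muruganandam, S. K. Adhikari, OpenMP Fortran programs for rotating dipolar Bose-Einstein condensates, arXiv:2608.11278.
\bibitem{ronen} S. Ronen, D. C. E. Bortolotti, J. L. Bohn, Phys. Rev. A 74 (2006) 013623.
\bibitem{bcw} W. Bao, Y. Cai, H. Wang, J. Comput. Phys. 229 (2010) 7874.
\bibitem{jgb} S. Jiang, L. Greengard, W. Bao, SIAM J. Sci. Comput. 36 (2014) B777.
\bibitem{emz} L. Exl, N. J. Mauser, Y. Zhang, J. Comput. Phys. 327 (2016) 629.
\bibitem{vgf} F. Vico, L. Greengard, M. Ferrando, J. Comput. Phys. 323 (2016) 191.
\bibitem{gjz} L. Greengard, S. Jiang, Y. Zhang, SIAM J. Sci. Comput. 40 (2018) A3733.
\bibitem{ltzz} X. Liu, Q. Tang, S. Zhang, Y. Zhang, On optimal zero-padding of kernel truncation method, arXiv:2209.12180.
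\bibitem{fsa} X. Liu, Y. Zhang, Fast convolution solver based on far-field smooth approximation, arXiv:2504.19410.
\bibitem{mm} X. Liu, Q. Tang, Y. Zhang, Fast convolution solvers using moment-matching, arXiv:2602.12850.
\bibitem{siron} A. Siron, S. Molesky, A split fast Fourier transform algorithm for block Toeplitz matrix-vector multiplication, arXiv:2406.17981.
\bibitem{murasko} N. Murasko, J. C. Bowman, Hybrid dealiasing and implicit packing for real convolutions, arXiv:2608.14497.
\bibitem{james} R. A. James, J. Comput. Phys. 25 (1977) 71.
\bibitem{moon} S. Moon, W.-T. Kim, E. C. Ostriker, Astrophys. J. Suppl. Ser. 241 (2019) 24; arXiv:1902.08369.
\bibitem{anderson} C. R. Anderson, High order accurate solution of Poisson's equation in infinite domains for smooth functions, arXiv:2108.11871.
\bibitem{dmk} S. Jiang, L. Greengard, A dual-space multilevel kernel-splitting framework for discrete and continuous convolution, arXiv:2308.00292.
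\bibitem{ewald} P. P. Ewald, Ann. Phys. 369 (1921) 253.
\bibitem{dabo} I. Dabo, B. Kozinsky, N. E. Singh-Miller, N. Marzari, Phys. Rev. B 77 (2008) 115139.
\bibitem{sbt} D. Saffar Shamshirgar, J. Bagge, A.-K. Tornberg, Fast Ewald summation for electrostatic potentials with arbitrary periodicity, arXiv:1712.04732.
\bibitem{gko} I. Gohberg, T. Kailath, V. Olshevsky, Math. Comp. 64 (1995) 1557.
\bibitem{clw} J. W. Cooley, P. A. W. Lewis, P. D. Welch, J. Sound Vib. 12 (1970) 315.
\end{thebibliography}

\end{document}
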